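# Linear decoupling of Higgs boson mixing in supersymmetric theories with large tan β

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the radiative shift of the light Higgs boson couplings to down-type fermions can fall as $1/m_A$, rather than $1/m_A^2$, while the electroweak vacuum remains a global minimum of the full tree-level MSSM potential. At one loop no sfermion flavor structure or CP phase permits a slower power, even if the vacuum is only long-lived. For top squarks of mass $m$ and a stable vacuum, the largest shift at large $m_A$ is $(20\ {\rm GeV})^2\tan\beta/(m\,m_A)$. Our upper and lower bounds on this coefficient differ by 5%. Higgs boson production is nearly unchanged at the maximum.

&nbsp;

The minimal supersymmetric standard model (MSSM) has two Higgs doublets, and only one combination of them breaks the electroweak symmetry. Let $\tan\beta=\langle H_u^0\rangle/\langle H_d^0\rangle>1$, $s=\sin\beta$ and $c=\cos\beta$, and let $\tilde H_d$ be the conjugate of $H_d$. The combinations

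$$\phi=sH_u+c\tilde H_d,\qquad \Phi=cH_u-s\tilde H_d \tag{1}$$

have expectation values $v=174$ GeV and zero. For $m_A\gg m_Z$ the light Higgs boson resides in $\phi^0=v+h/\sqrt2$, with a small admixture $\Phi^0=\theta h/\sqrt2$. This mixing multiplies its couplings to down-type fermions by $1+\delta$, where $\delta=-\theta\tan\beta$ and ${\rm Im}\,\delta$ is a CP-odd coupling. The top coupling changes by only $-\delta/\tan^2\beta$, and the $W$ and $Z$ couplings at order $\theta^2$.

Loinaz and Wells [1] pointed out that at large $\tan\beta$

$$\delta\simeq\frac{2m_Z^2-A_{12}\tan\beta}{m_A^2}, \tag{2}$$

where $A_{12}$ is the loop correction to the off-diagonal Higgs mass term (see also [2]). Their scan gave $|A_{12}|$ up to $(40\ {\rm GeV})^2$, enough to alter the decays of $h$ without altering its production. Later work on delayed decoupling [3] and on effective theory matching [4] refined the coefficient of $1/m_A^2$. Vacuum lifetime constraints were added numerically for stops [5] and for staus [6], and these were seen to weaken as $m_A$ grows. The most recent survey [7], with $|\mu|\le10$ TeV, again finds an $m_A^{-2}$ fall-off.

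However, $A_{12}$ is proportional to the cubic coupling of $\Phi$ to sfermions, and vacuum stability lets that coupling be of order $m_A$. Exchange of $\Phi$ then leaves a dimension-five operator with two sfermions and two fermions. Pospelov, Ritz and Santoso [8] showed that such operators, when generated at thresholds beyond the MSSM, decouple linearly. A tree-level relative of the effect occurs through singlet mixing in the NMSSM [9]. Here we find the optimal decoupling law within the MSSM itself. To our knowledge it has not been derived before.

We work at one loop, and to leading order in $v^2/m_A^2$ and $v^2/m^2$, where $m$ is the smallest sfermion mass parameter in the loop. We call the vacuum *stable* if it is a global minimum of the tree-level potential. We call it *long-lived* if the least scalar bounce action exceeds 400. The letter $C$ denotes constants that depend only on dimensionless couplings. There are three results.

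First, in any stable or long-lived vacuum, with arbitrary flavor structure and phases, the loops containing a cubic $\Phi$–sfermion vertex contribute

$$|\delta|\le C\,\frac{v^2\tan\beta}{16\pi^2}\left[\frac1{m\,m_A}+\frac{1+\ln(M^2/m^2)}{m_A^2}\right], \tag{3}$$

where $M$ is the largest sfermion mass parameter.

Second, consider stops that do not mix with other generations. Let their diagonal mass terms be $m_L^2$ and $m_R^2$, with $m=\min(m_L,m_R)$, and let $y=m_t/(sv)$. In a stable vacuum their $\tan\beta$-enhanced contribution obeys

$$|\delta_{\tilde t}|\le\Lambda^2\,\frac{\mu_{\max}\tan\beta}{m\,m_A^2}, \tag{4}$$

$$\Lambda^2=\frac{\sqrt2\,y^2\,\bar w^{3/2}}{4\pi^2m_t},\qquad \bar w=m_t^2+\frac{m_Z^2\cos2\beta}4-\frac{m_h^2}{12}, \tag{5}$$

$$\mu_{\max}^2=\min_{k>0}\Big(s^2m_A^2+\frac{m_L^2+m_R^2}{k}\Big)\big[1+\epsilon(1+k)^2\big],\qquad\epsilon=\frac{m_Z^2}{4y^2v^2}. \tag{6}$$

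Here we assume that the running parameters satisfy $m_t\ge130$ GeV and $g_s^2\le2y^2$, as they do between 1 and 10 TeV.

Third, fix $0<\eta<1$ and give both stops the soft mass $m\ge6m_Z$. Take any real $\mu$ and stop mixing parameter $X_t$ with

$$|\mu|\le(1-\eta)\,s\,m_A,\qquad X_t^2\le3m^2. \tag{7}$$

Then the remaining soft terms can be chosen so that the vacuum is stable in the space of *all* MSSM scalars. At $X_t^2=2m^2\bar w/m_t^2$ one has $\delta_{\tilde t}=\pm\Lambda^2\mu\tan\beta/(m\,m_A^2)$.

Choosing $k=m/m_A$ in Eq. (6), and letting $\eta\to0$, we see that for $m_L=m_R=m$ and $m_A/m\to\infty$,

$$\boxed{\ \Lambda^2\,\frac{s\tan\beta}{m\,m_A}\ \le\ \sup_{\rm stable}|\delta_{\tilde t}|\ \le\ \sqrt{1+\epsilon}\;\Lambda^2\,\frac{s\tan\beta}{m\,m_A}\ } \tag{8}$$

up to relative corrections of order $m/m_A$. For $m_t=145$ GeV and large $\tan\beta$, $\Lambda=20$ GeV and $\sqrt{1+\epsilon}=1.05$. Thus $A_{12}$ has no $m_A$-independent bound, and the leading power in Eq. (3) cannot be improved.

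We begin the derivation with the loop. A sfermion sector with $N_c$ colors has diagonal blocks $M_{L,R}^2+q_{L,R}(|\phi^0|^2-v^2)$ and an off-diagonal block $X\phi^0+T\Phi^0$. All of these are matrices in flavor, and for down-type sfermions the Higgs fields are conjugated. The terms of the effective Lagrangian linear in $\Phi$ are

$${\cal L}\supset K\,\partial\Phi^\dagger\partial\phi-Z\,(|\phi|^2-v^2)\,\Phi^\dagger\phi+{\rm h.c.},$$

where the tadpole has been fixed by $\langle\Phi\rangle=0$. The $\Phi$ equation of motion at $p^2=m_h^2$ gives

$$\delta=\frac{\tan\beta}{m_A^2}\,\big(2Zv^2-Km_h^2\big). \tag{9}$$

Let $\xi$ be the squared Euclidean loop momentum and $G_{L,R}=(\xi+M_{L,R}^2)^{-1}$. We expand the potential $(N_c/16\pi^2)\int\xi\,d\xi\,{\rm Tr}\ln(\xi+{\cal M}^2)$ in the fields, and the two-point function in the external momentum. The terms containing $T$ are

$$Z=\frac{N_c}{16\pi^2}\int_0^\infty\!\xi\,d\xi\;{\rm Tr}\,T^\dagger G_L\big(q_LG_LX+XG_Rq_R-XG_RX^\dagger G_LX\big)G_R,$$

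$$K=\frac{N_c}{32\pi^2}\int_0^\infty\!\xi^2d\xi\;{\rm Tr}\,T^\dagger G_L^2XG_R^2 . \tag{10}$$

Next we need the tree-level potential. Write the Yukawa superpotential as $W=J_u^\dagger H_u+\tilde H_d^\dagger J_d$, where the doublets $J_{u,d}$ are bilinear in the sfermions $f$. Let $F_f=\partial W/\partial f$, $d=m_Z^2/4v^2$ and $\bar v^2=v^2|\cos2\beta|$. After the minimization conditions are used,

$$V=m_A^2|\Phi|^2+|J_u|^2+|J_d|^2+\sum_f|F_f|^2+f^\dagger m_f^2f+V_3+V_D, \tag{11}$$

$$V_3=W_A-\mu^*J_u^\dagger\tilde H_d-\mu^*H_u^\dagger J_d+{\rm h.c.},$$

$$V_D=\tfrac12(D_3^2+D_2^2+D_Y^2)-2d\bar v^2(|H_u|^2-|\tilde H_d|^2)+d\bar v^4 .$$

Here $W_A$ contains the soft trilinear terms, $D_{3,2,Y}$ are the D-terms of the three gauge groups, and $V=0$ in the electroweak vacuum.

As in the classic studies of charge and color breaking [10], we test $V$ along straight lines. Our lines start at the electroweak vacuum. We shift the neutral Higgs fields by imaginary amounts proportional to $r$, and turn on one left and one right sfermion, also proportional to $r$. Since $|H_u|^2$ and $|\tilde H_d|^2$ change only at order $r^2$, the only cubic term comes from $V_3$.

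We choose the sfermion phase to make that term negative. Reversing both the Higgs shift and this phase preserves the cubic term and flips the vacuum left-right mixing term, so the latter can be made nonpositive. Then

$$V\le ar^2-2br^3+\lambda r^4,\qquad\text{and stability requires}\quad b^2\le a\lambda . \tag{12}$$

A long-lived vacuum obeys the same inequality with a larger constant. The least bounce action is the infimum of ${\cal T}^2/4|{\cal U}|$ over configurations with kinetic energy ${\cal T}$ and potential energy ${\cal U}<0$ [11]. Take $r=r_0\chi(x)$ with $\chi$ a fixed Gaussian, and let $\chi_n=\int\chi^n\,d^4x$. Then ${\cal T}\propto r_0^2$, and a suitable $r_0$ gives

$$-{\cal U}/r_0^4\ge b^2\chi_3^2/(a\chi_2)-\lambda\chi_4 .$$

An action above 400 therefore requires $b^2\le Ca$.

To prove Eq. (3), put the sfermions along unit flavor vectors $e_L,e_R$, and shift either $\phi$ or $\Phi$. This gives

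$$|e_L^\dagger Xe_R|^2\le C\,(e_L^\dagger M_L^2e_L+e_R^\dagger M_R^2e_R),$$

$$|e_L^\dagger Te_R|^2\le C\,(m_A^2+e_L^\dagger M_L^2e_L+e_R^\dagger M_R^2e_R). \tag{13}$$

Define $G=1/(\xi+m^2)$ and $\zeta=M^2/(\xi+M^2)$, so that $G_{L,R}\le G$ and $G_{L,R}M_{L,R}^2\le\zeta$. Applying Eq. (13) to vectors proportional to $G_L^{1/2}e$ and $G_R^{1/2}e'$ bounds the operator norms,

$$\|G_L^{1/2}XG_R^{1/2}\|^2\le CG\zeta,\qquad\|G_L^{1/2}TG_R^{1/2}\|^2\le C(m_A^2G^2+G\zeta). \tag{14}$$

The first of these also shows that the expansion parameter is at most $Cv^2/m^2$. Both integrands in Eq. (10) are now bounded by $C\xi\,(m_AG^{5/2}+G^2\zeta)$. Since

$$\int_0^\infty\xi G^{5/2}d\xi=\frac4{3m},\qquad\int_0^\infty\xi G^2\zeta\,d\xi\le\int_0^\infty G\zeta\,d\xi\le1+\ln\frac{M^2}{m^2},$$

Eq. (3) follows.

The other one-loop diagrams for $\theta$ give only $v^2/m_A^2$ times logarithms. Their vertices are dimensionless, proportional to $v$, or insertions of $X$ controlled by Eq. (14). Large fermion masses do not help, since a fermion propagator never exceeds $1/|p|$.

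We now turn to the stops, for which

$$X_t=A_t-\mu^*\cot\beta,\qquad X=ysX_t,\qquad T=X\cot\beta+y\mu^*/s .$$

The first part of $T$ gives a term in $\delta$ with neither a factor of $\tan\beta$ nor a growth with $m_A$. The second part defines $\delta_{\tilde t}$. With a Feynman parameter, Eqs. (9) and (10) become

$$\delta_{\tilde t}=\frac{3y^2}{8\pi^2}\,\frac{\mu\tan\beta}{m_A^2}\;X_t\big(I_1-m_t^2|X_t|^2I_2\big), \tag{15}$$

$$I_1=\int_0^1\frac{w(z)\,dz}{M_z^2},\qquad I_2=\int_0^1\frac{z(1-z)\,dz}{M_z^4},\qquad M_z^2=zm_L^2+(1-z)m_R^2,$$

$$w(z)=m_t^2+m_Z^2\cos2\beta\Big[z\big(\tfrac12-\tfrac23s_W^2\big)+\tfrac23(1-z)s_W^2\Big]-\tfrac12z(1-z)m_h^2 .$$

For $m_L=m_R$ and $w\to m_t^2$ this reduces to the familiar expression proportional to $\mu X_t(1-X_t^2/6m^2)$ [12]. The average of $w$ is $\bar w$. Also $0\le m_t^2-w\le(65\ {\rm GeV})^2$, so that

$$\tfrac34m_t^2\le w(z)\le m_t^2. \tag{16}$$

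Two lines in field space suffice. On the first, $H_u^0=sv$, $\tilde H_d^0=cv\pm i\sqrt k\,r$ and $|\tilde t_L|=|\tilde t_R|=r$. Here

$$a=ks^2m_A^2+m_L^2+m_R^2,\qquad b=\sqrt k\,y|\mu|,\qquad\lambda=y^2+d(1+k)^2,$$

and Eq. (12) gives $|\mu|\le\mu_{\max}$.

On the second line $\Phi=0$ and $\phi^0=v\pm ir/\sqrt\gamma$, with $\gamma=|\cos2\beta|\le s^2$. We take $|\tilde t_L|^2=pr^2$ and $|\tilde t_R|^2=(1-p)r^2$, with $p=m_R/(m_L+m_R)$. Then $a=m_Lm_R$, $b^2=|X|^2p(1-p)/\gamma$, and

$$\lambda=\frac{y^2s^2}\gamma+\Big[y^2p(1-p)+\frac{g_s^2}6(1-2p)^2\Big]+\Big[\frac{g^2}8(1-p)^2+\frac{g'^2}{72}(5p-1)^2\Big].$$

The first bracket is at most $y^2/3$. The second is below $0.06$, which is less than $y^2/6$. Hence

$$|X_t|^2\le\tfrac32(m_L+m_R)^2. \tag{17}$$

It remains to show that

$${\cal F}\equiv|X_t|\,\big|I_1-m_t^2|X_t|^2I_2\big|\le\frac{2\sqrt2}3\,\frac{\bar w^{3/2}}{m_t\,m}. \tag{18}$$

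Let $m_Lm_R=m^2e^u$, with $u\ge0$. Then

$$I_0\equiv\int_0^1\frac{dz}{M_z^2}=\frac{u}{m_Lm_R\sinh u},\qquad I_2=\frac{u\cosh u-\sinh u}{2m_L^2m_R^2\sinh^3u}.$$

Suppose first that $I_1\ge m_t^2|X_t|^2I_2$. Maximizing the cubic in $|X_t|$ gives ${\cal F}^2\le4I_1^3/(27m_t^2I_2)$. Since $u\cosh u-\sinh u\ge u^3/3$, we have $I_0^3/I_2\le6e^{-u}/m^2$.

The ratio $I_1/I_0$ is the average of $w$ with weight $1/(I_0M_z^2)$, and this weight is at least $(1-e^{-2u})/2u\ge1-u$. By Eq. (16),

$$I_1/I_0\le\bar w+u\,(m_t^2-\bar w)\le\bar w\,e^{u/3}.$$

Therefore $I_1^3/I_2\le6\bar w^3/m^2$, which gives Eq. (18). Equality holds at $u=0$ and $|X_t|^2=2m^2\bar w/m_t^2$.

In the opposite case, Eqs. (16) and (17) give

$$m_t^2|X_t|^2I_2-I_1\le\frac{m_t^2}{4m_Lm_R}\cdot\frac{3\,[u(\cosh u+1)-2\sinh u]}{\sinh u\,(\cosh u-1)}\le\frac{m_t^2}{4m_Lm_R}.$$

The last step compares Taylor series. For $n\ge1$ the coefficients of $u^{2n+1}/(2n+1)!$ in the numerator and denominator are $6n-3$ and $4^n-1$, and the first never exceeds the second. Using Eq. (17) once more, ${\cal F}\le\sqrt6\,m_t^2/4m$. This implies Eq. (18), because $\bar w\ge\frac34m_t^2$. Inserting Eq. (18) and $|\mu|\le\mu_{\max}$ into Eq. (15) proves Eq. (4).

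One may worry that $\mu\sim m_A\gg m$ opens a deeper minimum elsewhere, since $\mu$ also couples $H_u$ to sbottoms and staus. We now show that this can always be avoided, which is the third result.

Work in the basis where the up-type Yukawa matrix is diagonal. Give the third-generation fields $Q$ and $U$ the soft mass $m$. Give all other sfermions, collectively $\psi$, the soft mass $m_0$. Choose

$$W_A=(X_t+\mu\cot\beta)\,J_u^\dagger H_u+X_t\,\tilde H_d^\dagger J_d ,$$

so that $V_3=X_tW+(\mu/s)J_u^\dagger\Phi-\mu H_u^\dagger J_d+{\rm h.c.}$ Three estimates dispose of most of Eq. (11):

$$m_A^2|\Phi|^2+|J_u|^2+\frac\mu s(J_u^\dagger\Phi+{\rm h.c.})\ge\eta|J_u|^2,$$

$$\sum|F_f|^2+X_t(W+{\rm h.c.})\ge\tfrac18\sum|F_f|^2-\tfrac27X_t^2\sum|f|^2,$$

$$V_D\ge\tfrac12D_3^2+\tfrac12\big(|D_2|-\tfrac12g\bar v^2\big)^2-\tfrac12m_Z^2\sum|f|^2. \tag{19}$$

The first follows by completing the square and using Eq. (7). The second uses $\sum fF_f=2W$. For the third, complete the squares around $|D_2|=g\bar v^2/2$ and $D_Y=g'\bar v^2/2$. Then use $2|D_2|/g\ge|H_u|^2-|\tilde H_d|^2-\sum_{\rm doublets}|f|^2$ in the term linear in $|D_2|$.

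Adding these, with $X_t^2\le3m^2$ and $m\ge6m_Z$, we obtain

$$V\ge P+\frac{m^2}8\big(|Q|^2+|U|^2\big)+(m_0^2-m^2)|\psi|^2-E, \tag{20}$$

$$P=\eta|J_u|^2+\tfrac18\sum|F_f|^2+\tfrac12D_3^2+\tfrac12\big(|D_2|-\tfrac12g\bar v^2\big)^2,$$

$$E=2|\mu||H_u^\dagger J_d|-|J_d|^2 .$$

To bound $E$, define $\rho^2=\sqrt P+|\psi|^2$. From here on $C$ may depend on $\eta$.

We first claim that $|Q|^2\le C\rho^2$. Set $\psi=0$, and let $N_Q$ and $N_U$ be the $3\times3$ color density matrices of $Q$ and $U^*$. They have rank at most two and one. If $D_3=0$, then $N_Q-N_U$ is a multiple of the identity. Evaluating it on a null vector of each matrix shows that this multiple vanishes. Then $|J_u|^2=y^2\,{\rm Tr}\,N_QN_U=y^2|U|^4$.

So $D_3$ and $J_u$ vanish together only at $Q=U=0$. Both are quadratic in the fields, and compactness of the unit sphere gives $|Q|^2\le C(|D_3|+|J_u|)$. Restoring $\psi$ changes the right side by at most $C|\psi|^2$, which proves the claim.

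Next write $H_u=e^{i\alpha}\tilde H_d+R$, with $\alpha$ chosen to minimize $|R|$. With $S=|H_u|^2+|\tilde H_d|^2$,

$$|R|^2=S-2|H_u^\dagger\tilde H_d|\le\sqrt{S^2-4|H_u^\dagger\tilde H_d|^2}=\big|H_u^\dagger\vec\sigma H_u-\tilde H_d^\dagger\vec\sigma\tilde H_d\big|.$$

The right side is at most $2|D_2|/g+|Q|^2+|\psi|^2$, so $|R|\le v+C\rho$.

Every term of $J_d$ is linear in a right-handed down squark or slepton, and these all belong to $\psi$. It follows that

$$|\tilde H_d^\dagger J_d|\le|\psi|\sqrt{8P},\qquad|J_d|\le C(|Q|+|\psi|)|\psi|\le C\rho|\psi| .$$

Therefore

$$E\le C|\mu||\psi|\sqrt P+2|\mu|v|J_d|+\big(C|\mu|\rho|J_d|-|J_d|^2\big).$$

If $|\psi|^2\ge\sqrt P$, the last bracket is at most $C\mu^2\rho^2\le C\mu^2|\psi|^2$. Otherwise it is at most $C|\mu|\rho^2|\psi|\le C|\mu||\psi|\sqrt P$. In both cases

$$E\le C|\mu||\psi|\Big(\sqrt P+v|Q|+(v+|\mu|)|\psi|\Big)\le P+\frac{m^2}8|Q|^2+Cm_A^2|\psi|^2. \tag{21}$$

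Eq. (20) now gives $V\ge0$ everywhere once $m_0^2\ge m^2+Cm_A^2$. This establishes the third result, and with it Eq. (8).

In these spectra every other sector has at least one sfermion of mass $m_0$ in its loop. By Eq. (10), those sectors add to $\delta$ only terms of order $v^2\tan\beta\,\ln(m_A/m)/m_A^2$, so they cannot cancel the linear term.

To illustrate the size of the effect we evaluate the formulas for $\tan\beta=50$, $m_L=m_R=2$ TeV and $m_t=145$ GeV. The entries are $|\delta|$ in percent.

| $m_A$ | 3 TeV | 10 TeV | 30 TeV |
|---|---|---|---|
| Tree level, $2m_Z^2/m_A^2$ | 0.18 | 0.017 | 0.0018 |
| Loop term of Eq. (2), $A_{12}$ fixed at $(40\ {\rm GeV})^2$ | 0.89 | 0.080 | 0.0089 |
| Reached in stable vacua, $\eta\to0$ | 0.33 | 0.10 | 0.033 |
| Upper bound, Eq. (4) | 0.54 | 0.12 | 0.037 |

At the lowest mass, stability keeps the stop contribution below the estimate of Ref. [1]. For $m_A>4m$ that estimate is exceeded, by a factor that grows linearly with $m_A$.

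An important question is whether the stops spoil the other conclusion of Ref. [1], that production is unchanged. For degenerate stops the low-energy theorem gives a relative correction to the $hgg$ amplitude of

$$\frac1{2m^2}\Big(m_t^2+\frac{m_Z^2\cos2\beta}4-\frac{m_t^2X_t^2}{2m^2}\Big). \tag{22}$$

At the value of $X_t$ that maximizes $\delta_{\tilde t}$, the top mass cancels and this equals $m_h^2/24m^2$, or $2\times10^{-4}$ for $m=2$ TeV. The largest mixing thus occurs almost exactly where the stops drop out of gluon fusion.

Vertex corrections are a separate effect, which Eqs. (3) and (4) do not bound. The usual threshold corrections [13] replace $\delta$ by $\delta/(1+\Delta_f)$ for $f=b,\tau$. For $|\mu|\gg m$, charged higgsino exchange also generates a second local operator with two stops and two $b$ quarks. It is closed by the same stop loop, with $-1/\mu^*$ in place of $3\mu/m_A^2$. The stop term in $hb\bar b$ is thereby multiplied by $1-m_A^2/3|\mu|^2$, while that in $h\tau\tau$ is not. At $|\mu|\simeq m_A$ the factor is $2/3$, the same ratio found for fermion mass corrections in Ref. [8].

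We close with the limits of these results. They hold at one loop, with stability judged from the tree-level potential, so running between $m_A$ and $m$ will shift the coefficient. As in any split spectrum, keeping $m\ll m_A$ requires tuning. The coefficient in Eq. (8) refers to stable vacua and unmixed generations, whereas the power law in Eq. (3) is general.

We have also not required the stops to generate $m_h=125$ GeV. That condition can only strengthen the upper bounds. For the mixings in Eq. (7) it calls for stops of several TeV, which lowers $\delta$ as $1/m$ but leaves the dependence on $m_A$ intact. The shifts at $m_A\gtrsim10$ TeV lie below the precision now projected for Higgs factories. Within its stated assumptions, Eq. (4) tells how light the second doublet must be for stop loops to explain a given amount of Higgs mixing, with no scan over $\mu$, $A_t$ or their phases.
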